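\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\newtheorem*{thmA}{Descent Theorem}
\newtheorem*{thmB}{Characterization Theorem}
\newtheorem*{thmC}{Duality Theorem}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}

\newcommand{\Set}{\mathsf{Set}}
\newcommand{\Cat}{\mathsf{Cat}}
\newcommand{\Desc}{\mathrm{Desc}}
\newcommand{\Con}{\mathrm{Con}}
\newcommand{\can}{\mathrm{can}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}

\title{Isomorphism Theorems, Descent\\ and Non-linear Tannaka Duality}
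\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $p\colon E\to B$ be a functor into a category with a proper factorization system. We prove that $p$ is effective faithful, that is, $E$ is the lax descent category of the two-dimensional cokernel diagram of $p$, provided that $p$ is faithful and conservative and that images, intersections and cointersections lift along $p$. No adjoint, codensity monad or additive structure is assumed. If $B$ is the category of vector spaces or of nonempty finite sets, these conditions are also necessary, and they characterize the categories defined by operations $Fx\to Gx$ and equations. This is a self-dual counterpart of Beck's theorem. Over finite-dimensional vector spaces and over nonempty finite sets, we further prove that every comonad in profunctors is recovered from its descent data, which extends the Tannaka duality of coalgebras to non-linear functors. For arbitrary $B$, we show that the same three operations generate all descent data. Over the category of all sets, the forgetful functor of a lax descent category can fail to be effective faithful.
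\end{abstract}

\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

A \emph{recognition theorem} tells when a functor $p\colon E\to B$ presents $E$ as a category of objects of $B$ with structure, and how this structure can be read off from $p$. Beck's theorem \cite{Beck} does so when $p$ has a left adjoint, and its dual when $p$ has a right adjoint. Tannaka duality \cite{Saavedra,JS} does so when $p$ is a linear functor into finite-dimensional vector spaces. Many familiar structures escape all three. The category of Hopf algebras, for instance, is not additive, and its forgetful functor to vector spaces has no adjoint on either side, since it preserves neither the terminal nor the initial object.

\emph{Descent theory} allows one to pose the problem with no hypothesis on $p$. The opcomma category of $p$ along itself and a pushout give the \emph{two-dimensional cokernel diagram} $\HH_p$, a truncated cosimplicial category with vertices
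\[
B,\qquad B\uparrow_pB,\qquad B\uparrow_pB\uparrow_pB .
\]
Its lax descent category $\Desc(p)$ comes with a factorization
\begin{equation}\tag{$\ast$}\label{eq:fact}
E\xrightarrow{\ K\ }\Desc(p)\xrightarrow{\ U\ }B
\end{equation}
of $p$. Following Lucatelli Nunes \cite{LN}, we call \eqref{eq:fact} the \emph{semantic lax descent factorization}, and we say that $p$ is \emph{effective faithful} if $K$ is an equivalence.

It is proved in \cite{LN}, in any $2$-category with the required colimits, that a morphism is monadic exactly when it is effective faithful and has a left adjoint, and comonadic exactly when it is effective faithful and has a right adjoint. Effective faithfulness is thus what remains of both notions when the adjoint is removed, and one would like to know which functors have this property. It is shown in \cite{LN} that creation of absolute coequalizers is not the answer, because the answer has to be self-dual, and no characterization in $\Cat$ is given there. Zawadowski \cite{Zaw} had solved the corresponding problem in the $2$-categories of exact categories and of pretoposes, where the answer is conservativity. The recent comparison of descent and monadicity in \cite{LN3} again assumes adjoints.

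The condition found in the present article is that the constructions in Noether's isomorphism theorems can be carried out in $E$. Suppose that $B$ has a proper factorization system. We call $p$ a \emph{Noether functor} if it is faithful and conservative, and if images of morphisms, intersections of two subobjects and cointersections (pushouts) of two quotients exist in $E$ and are computed in $B$. Definition \ref{def:noether} gives the precise conditions. Our first result is Theorem \ref{thm:descent}.

\begin{thmA}
Every Noether functor is effective faithful.
\end{thmA}

The converse holds whenever the three constructions are absolute in $B$. We then call $B$ a \emph{split base}. Examples are the categories of all vector spaces and of finite-dimensional vector spaces over a field, every abelian category in which monomorphisms split, and the categories of nonempty finite sets and of finite pointed sets. Theorem \ref{thm:char} states the following, with no assumption on $E$ or $p$.

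\begin{thmB}
For a functor $p\colon E\to B$ into a split base, the following are equivalent:
\begin{itemize}[--,nosep]
\item $p$ is effective faithful;
\item up to equivalence, $p$ is the forgetful functor of some lax descent category;
\item up to equivalence, $p$ is the forgetful functor of a category defined by operations $F_ix\to G_ix$ and equations;
\item $p$ is a Noether functor.
\end{itemize}
\end{thmB}

Over vector spaces, then, the isomorphism theorems recognize structures that mix operations and cooperations, much as Beck's condition recognizes algebras. In particular, Hopf algebras, Lie bialgebras and the algebras over any PROP are recovered from their forgetful functors by descent.

The role of the monad is taken by a \emph{coring} on $B$, that is, a comonad in the bicategory of set-valued profunctors. Under a finiteness condition, every coring occurs (Theorem \ref{thm:duality}).

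\begin{thmC}
Let $B$ be a split base with the descending chain condition on subobjects. Every coring on $B$ is the coring of the forgetful functor from its descent data. Consequently, the category of corings on $B$ is equivalent to the category of Noether functors into $B$.
\end{thmC}

For linear functors into finite-dimensional vector spaces, this is the classical correspondence between coalgebras and abelian categories with a faithful exact fibre functor. The theorem shows that the correspondence does not depend on linearity.

For an arbitrary codomain, we prove that every descent datum is obtained from $E$ by finitely many images, intersections and cointersections, formed uniformly in all set-valued representations of $B$. This gives a necessary and sufficient condition for any functor to be effective faithful (Theorem \ref{thm:general}). That condition is less simple than the one above, and Theorem \ref{thm:counter} shows an obstacle to simplifying it: already for $B=\Set$, the functor $U$ in \eqref{eq:fact} need not be effective faithful. Hence no property shared by all forgetful functors of lax descent categories, such as the creation of absolute Kan extensions \cite{LN2}, is sufficient in general.

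The formal setting that we use is known. Corings of ring extensions are due to Sweedler \cite{Sweedler}. The adjunction between functors and comonads in profunctors goes back to Thi\'ebaud \cite{Thiebaud}, and it is the set-enriched case of the Tannakian biadjunction of Sch\"appi \cite{Schaeppi}. The latter is the closest earlier work. Its recognition theorem assumes a flatness condition on the fibre functor and the existence of suitable colimits, and neither is assumed here. Categories defined by operations $Fx\to Gx$ and equations were studied by Ulmer \cite{Ulmer} and, in a related form, by Jay \cite{Jay}; see \cite{Forsman} for a recent account, including conditions for their monadicity. The fullness of $K$ is a question about dominions, governed by Isbell's zigzags \cite{Isbell}. A self-dual axiomatic treatment of the isomorphism theorems can be found in \cite{GJ}. What we add is the observation that, for a Noether functor, zigzags form a confluent rewriting system in the sense of Church, Rosser and Newman \cite{Newman}. To our knowledge, the three theorems above are new.

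Section \ref{sec:corings} describes the two-dimensional cokernel diagram in terms of corings. Section \ref{sec:noether} introduces Noether functors and split bases, and Section \ref{sec:confluence} proves confluence. Section \ref{sec:main} contains the main theorems and the counterexample over sets. The final section gives the consequences for monadicity and for functors with arbitrary codomain.

\section{Corings and the two-dimensional cokernel diagram}\label{sec:corings}

Categories are small with respect to some universe, which we enlarge when necessary. In particular, $B$ may be the category of sets or of vector spaces. We assume the axiom of choice. Identities are denoted by $1$. Given $p\colon E\to B$ and $p'\colon E'\to B$, a \emph{functor over $B$} is a functor $k\colon E\to E'$ together with an isomorphism $p'k\cong p$.

\subsection{Corings}

A \emph{bimodule} on $B$ is a functor $C\colon B^\op\times B\to\Set$. For $c\in C(x,y)$, $a\colon x'\to x$ and $b\colon y\to y'$, we write $bca$ for the resulting element of $C(x',y')$. The set $(C\otimes C)(x,y)$ consists of the symbols $c_1\otimes c_0$, with $c_0\in C(x,z)$ and $c_1\in C(z,y)$ for some $z$, subject to the relations $c_1f\otimes c_0=c_1\otimes fc_0$.

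\begin{defi}[Coring]
A \emph{coring} on $B$ is a bimodule $C$ with natural maps $\Delta\colon C\to C\otimes C$ and $\eps\colon C\to B(-,-)$ such that, whenever $\Delta c=c_1\otimes c_0$,
\[
\eps(c_1)c_0=c=c_1\eps(c_0),\qquad \Delta c_1\otimes c_0=c_1\otimes\Delta c_0 .
\]
A \emph{descent datum} for $C$ is a pair $(x,g)$ with $g\in C(x,x)$, $\eps(g)=1$ and $\Delta g=g\otimes g$. A morphism $(x,g)\to(x',g')$ is a morphism $f\colon x\to x'$ with $fg=g'f$. We denote the forgetful functor by $U_C\colon\Desc(C)\to B$.
\end{defi}

A descent datum $(x,g)$ can be transported in exactly one way along an isomorphism $f\colon x\to x'$, namely to $(x',fgf^{-1})$.

Each coring gives a truncated cosimplicial category $\HH_C$ with vertices $B$, $B_2$, $B_3$. The category $B_3$ consists of three copies of $B$, numbered $0,1,2$. The morphisms from $x$ in copy $i$ to $y$ in copy $j$ form the set $B(x,y)$, $C(x,y)$ or $(C\otimes C)(x,y)$ according as $j-i$ is $0$, $1$ or $2$, and there are none if $j<i$. The category $B_2$ is the full subcategory on copies $0$ and $1$. The functors of $\HH_C$ are as follows:
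\begin{itemize}[--,nosep]
\item $\delta^1,\delta^0\colon B\to B_2$ are the inclusions of copies $0$ and $1$;
\item $s^0\colon B_2\to B$ is the identity on each copy, and $\eps$ on the other morphisms;
\item $\partial^2,\partial^0\colon B_2\to B_3$ are the inclusions onto copies $0,1$ and onto copies $1,2$;
\item $\partial^1\colon B_2\to B_3$ goes to copies $0,2$ and acts by $\Delta$.
\end{itemize}
An object of the lax descent category of $\HH_C$ is an object $x$ with a morphism $g\colon\delta^1x\to\delta^0x$ such that $s^0g=1$ and $\partial^1g=\partial^0g\cdot\partial^2g$. This category is therefore $\Desc(C)$.

\subsection{The coring of a functor}

For a functor $p\colon E\to B$, put
\[
C_p(x,y)=\int^{e\in E}B(pe,y)\times B(x,pe).
\]
Its elements are written $b\otimes_ea$, and they are subject to $b\,p(u)\otimes_ea=b\otimes_{e'}p(u)\,a$ for $u\colon e\to e'$. By the Yoneda lemma, $(C_p\otimes C_p)(x,y)$ consists of the symbols $b\otimes_{e'}c\otimes_ea$, with $c\colon pe\to pe'$, subject to the same relations at both tensor signs. The formulas
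\[
\eps(b\otimes_ea)=ba,\qquad \Delta(b\otimes_ea)=b\otimes_e1\otimes_ea
\]
make $C_p$ a coring.

We recall the definition of $\HH_p$ from \cite[Section~2]{LN}. The category $B\uparrow_pB$ is universal among categories with two functors $\delta^1,\delta^0$ from $B$ and a natural transformation $\alpha\colon\delta^1p\Rightarrow\delta^0p$. The third vertex is the pushout of $\delta^0$ and $\delta^1$, with coprojections satisfying $\partial^2\delta^0=\partial^0\delta^1$. The functors $s^0$ and $\partial^1$ are induced by the transformations $1_p$ and $\partial^0\alpha\cdot\partial^2\alpha$.

\begin{lem}\label{lem:cokernel}
The diagram $\HH_p$ is isomorphic to $\HH_{C_p}$. Hence $\Desc(p)=\Desc(C_p)$, and the comparison functor is given by $Ke=(pe,\,1\otimes_e1)$ and $Ku=pu$.
\end{lem}

\begin{proof}
A functor $B_2\to X$ consists of two functors $h_1,h_0\colon B\to X$ and a natural family of maps $C_p(x,y)\to X(h_1x,h_0y)$. Such a family has the form $b\otimes_ea\mapsto h_0b\cdot\beta_e\cdot h_1a$ for a unique natural transformation $\beta\colon h_1p\Rightarrow h_0p$. Thus $B_2$ is the opcomma category, with $\alpha_e=1\otimes_e1$. (The universal property for $2$-cells follows by replacing $X$ with its arrow category.) A functor out of $B_3$ is a pair of functors out of $B_2$ that agree on the middle copy, so $B_3$ is the pushout. Finally, the formulas for $\eps$ and $\Delta$ say that $s^0\alpha=1_p$ and $\partial^1\alpha=\partial^0\alpha\cdot\partial^2\alpha$.
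\end{proof}

\begin{lem}[\cite{Thiebaud,Schaeppi}]\label{lem:adjunction}
Morphisms of corings $C_p\to C$ correspond bijectively to functors $k\colon E\to\Desc(C)$ with $U_Ck=p$, and hence to isomorphism classes of functors $E\to\Desc(C)$ over $B$.
\end{lem}

\begin{proof}
A natural map $C_p\to C$ has the form $b\otimes_ea\mapsto bg_ea$ for a unique family $g_e\in C(pe,pe)$ with $p(u)g_e=g_{e'}p(u)$ for all $u\colon e\to e'$. It preserves $\eps$ and $\Delta$ exactly when each $(pe,g_e)$ is a descent datum. The last assertion follows from unique transport.
\end{proof}

The identity of $\Desc(C)$ corresponds to the morphism of corings
\[
\can\colon C_{U_C}\to C,\qquad b\otimes_{(z,g)}a\mapsto bga .
\]

\begin{rem}[Functoriality]\label{rem:functoriality}
Let $k\colon E\to E'$ and $F\colon B\to B'$ satisfy $p'k=Fp$. Then $(x,\,b\otimes_ea)\mapsto(Fx,\,Fb\otimes_{ke}Fa)$ defines a functor $\Desc(p)\to\Desc(p')$. It acts as $F$ on underlying morphisms and sends $Ke$ to $K(ke)$.
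\end{rem}

\section{Noether functors and split bases}\label{sec:noether}

\subsection{Noether functors}

Let $(\mathcal E,\mathcal M)$ be a \emph{proper} factorization system on $B$, that is, an orthogonal factorization system in which $\mathcal E$ consists of epimorphisms and $\mathcal M$ of monomorphisms. Recall that $\mathcal M$ then contains the split monomorphisms and is stable under the pullbacks that exist, and dually for $\mathcal E$. Given $p\colon E\to B$, we call a morphism $u$ of $E$ an \emph{injection} if $pu\in\mathcal M$, and a \emph{surjection} if $pu\in\mathcal E$.

\begin{defi}[Noether functor]\label{def:noether}
The functor $p$ is a \emph{Noether functor} if the following conditions hold.
\begin{enumerate}[label=(N\arabic*),start=0,nosep]
\item $p$ is faithful and conservative.
\item Every morphism of $E$ is a surjection followed by an injection.
\item Let $m_1,m_2$ be injections with the same codomain. If $(pm_1,pm_2)$ can be completed to a commutative square in $B$, then $(m_1,m_2)$ can be completed to a commutative square in $E$ which $p$ sends to a pullback.
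\item Let $q_1,q_2$ be surjections with the same domain. If $(pq_1,pq_2)$ can be completed to a commutative square in $B$, then $(q_1,q_2)$ can be completed to a commutative square in $E$ which $p$ sends to a pushout.
\end{enumerate}
\end{defi}

The proviso in (N2) accommodates disjoint subsets in the category of nonempty sets. The conditions are invariant under equivalence over $B$. Examples are the forgetful functors to $\Set$ from fields and from any finitary variety, the faithful exact functors between abelian categories, and the inverse images of surjections of Grothendieck toposes.

\begin{rem}[Duality]
The functor $p$ is a Noether functor if and only if $p^\op$ is. Passing to opposites exchanges injections with surjections and reverses the order of the tensor factors. We use this to omit dual arguments.
\end{rem}

\begin{lem}\label{lem:lift}
Let $p$ be a Noether functor, $u\colon e\to e'$ a morphism and $m\colon z\to e'$ an injection. If $f\colon pe\to pz$ satisfies $pm\cdot f=pu$, then $f=pv$ for some $v\colon e\to z$. The dual statement holds for surjections.
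\end{lem}

\begin{proof}
Write $u=m'q$ as in (N1). By orthogonality, there is $f'$ with $f'\cdot pq=f$ and $pm\cdot f'=pm'$. By (N2), there is a square $m'n'=mn$ which $p$ sends to a pullback. The pair $(1,f')$ induces $t$ with $pn'\cdot t=1$ and $pn\cdot t=f'$. So the monomorphism $pn'$ is invertible, and $n'$ is invertible by (N0). Take $v=n\,(n')^{-1}q$.
\end{proof}

\subsection{Split bases}

A limit or colimit is \emph{absolute} if every functor preserves it \cite{Pare}.

\begin{defi}[Split base]
A category $B$ is a \emph{split base} if:
\begin{enumerate}[label=(S\arabic*),nosep]
\item every morphism is a split epimorphism followed by a split monomorphism;
\item every cospan of split monomorphisms that can be completed to a commutative square has an absolute pullback;
\item every span of split epimorphisms that can be completed to a commutative square has an absolute pushout.
\end{enumerate}
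It satisfies the \emph{descending chain condition} if it contains no infinite chain $\cdots\to x_2\to x_1\to x_0$ of non-invertible monomorphisms.
\end{defi}

In a split base, the split epimorphisms and the split monomorphisms form a proper factorization system, and we always use this one. The following facts are essentially known; the absoluteness of nonempty intersections of sets is due to Trnkov\'a \cite{Trnkova}.

\begin{prop}
Every abelian category in which monomorphisms split is a split base. So are the categories of nonempty finite sets and of finite pointed sets.
\end{prop}

\begin{proof}
Condition (S1) is clear in each case.

For (S2), consider a square $m_1n_1=m_2n_2$ of split monomorphisms, with retractions $r$ of $m_1$ and $r'$ of $n_2$ such that $rm_2=n_1r'$. If $m_1a_1=m_2a_2$, then $a_1=rm_2a_2=n_1r'a_2$. Hence $m_2a_2=m_2n_2r'a_2$, and so $a_2=n_2r'a_2$. The square is therefore a pullback, and it is absolute because the hypotheses are equations. In the abelian case, given subobjects $x_1,x_2$ of $x$ with intersection $x_0$, write $x=x_0\oplus w_1\oplus w_2\oplus w$ with $x_i=x_0\oplus w_i$, and use the projections. For sets, let $r$ send the complement of $x_1$ to a chosen point of $x_0$, and let $r'$ be the restriction of $r$.

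In the abelian case, (S3) follows by duality. For finite sets, let $q_1,q_2$ be surjections out of $x$, and let $q\colon x\to y$ be the map to their pushout. Choose a section $s$ of $q$, pointed in the pointed case. Join two elements of $x$ by an edge if $q_1$ or $q_2$ identifies them, and let $d(\xi)$ be the distance from $\xi$ to $sq(\xi)$. Let $s_i$ be a section of $q_i$ that picks an element with least $d$ in each fibre, and put $f_i=s_iq_i$. The maps $f_i$ do not increase $d$, and they fix the elements with $d=0$. If $d(f_2\xi)=d(\xi)>0$, then no element of the $q_2$-fibre of $f_2\xi$ has smaller $d$, so some element of its $q_1$-fibre does. Thus $f_1f_2$ decreases every positive value of $d$, and $(f_1f_2)^n=sq$ for large $n$.

Now let $F$ be any functor, and let $h=h_1\cdot Fq_1=h_2\cdot Fq_2$. Then $h\cdot Ff_i=h$, so $h=h\cdot Fs\cdot Fq$. Since $Fq$, $Fq_1$ and $Fq_2$ are epimorphisms, this proves that $F$ preserves the pushout.
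\end{proof}

\subsection{Equational functors}

Consider a family of pairs of functors $F_i,G_i\colon B\to X_i$. A \emph{dialgebra} is an object $x$ of $B$ with morphisms $\theta_i\colon F_ix\to G_ix$. A homomorphism is a morphism of $B$ commuting with all the $\theta_i$. Let $V$ be the forgetful functor from dialgebras to $B$. An \emph{equation} is a pair of natural transformations $\lambda,\rho\colon FV\Rightarrow GV$, for some functors $F,G\colon B\to X$. It holds in a dialgebra if the two components there are equal.

\begin{defi}[Equational functor]
A functor into $B$ is \emph{equational} if it is equivalent over $B$ to the restriction of such a $V$ to the full subcategory in which a given family of equations holds.
\end{defi}

For example, the algebras over a PROP in a symmetric monoidal category are defined by operations $x^{\otimes m}\to x^{\otimes n}$ and equations. The forgetful functor of any lax descent category is also equational. It has one operation, the descent morphism, and two equations, the associativity and identity conditions.

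\begin{prop}\label{prop:equational}
Every equational functor into a split base is a Noether functor.
\end{prop}

\begin{proof}
Condition (N0) is clear. For the others we treat each operation separately and drop the index $i$.

Let $u\colon(x,\theta)\to(x',\theta')$ be a homomorphism. Write $u=mq$ as in (S1), choose a section $s$ of $q$, and put $\theta''=Gq\cdot\theta\cdot Fs$. Then $Gm\cdot\theta''=\theta'\cdot F(us)=\theta'\cdot Fm$, so $m$ is a homomorphism. Moreover, $Gm\cdot\theta''\cdot Fq=\theta'\cdot Fu=Gm\cdot Gq\cdot\theta$. Since $Gm$ is a split monomorphism, $q$ is a homomorphism too.

Let $(x_1,\theta_1)\to(x,\theta)\leftarrow(x_2,\theta_2)$ be injections as in (N2), and let $n_j\colon z\to x_j$ be their absolute pullback in $B$. As $G$ preserves this pullback, the morphisms $\theta_j\cdot Fn_j$ induce a morphism $Fz\to Gz$, for which $n_1$ and $n_2$ are homomorphisms. Pushouts are dual.

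Finally, by naturality, an equation passes from the codomain to the domain of an injection, and from the domain to the codomain of a surjection. So the new dialgebras satisfy the given equations.
\end{proof}

\section{Confluence}\label{sec:confluence}

Let $p\colon E\to B$ be a Noether functor and $M$ a bimodule on $B$. Morphisms of $E$ act on elements of $M$ through $p$, and we omit $p$ from the notation for this action. Fix objects $x,y$ of $B$ and an integer $n\geq1$. A \emph{string} is a sequence
\[
(c_n,\,e_n,\,c_{n-1},\,\dots,\,c_1,\,e_1,\,c_0)
\]
of objects $e_i$ of $E$ and \emph{entries} $c_0\in M(x,pe_1)$, $c_i\in M(pe_i,pe_{i+1})$ for $0<i<n$, and $c_n\in M(pe_n,y)$. \emph{Equivalence} of strings is generated by
\begin{equation}\label{eq:move}
(\dots,cu,e,c',\dots)\sim(\dots,c,e',uc',\dots)\qquad\text{for }u\colon e\to e'\text{ in }E.
\end{equation}
A \emph{reduction} is a step of one of the following two kinds:
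\begin{align*}
(\dots,c,e,mc',\dots)&\rightsquigarrow(\dots,cm,z,c',\dots)&&\text{for an injection }m\colon z\to e,\\
(\dots,cq,e,c',\dots)&\rightsquigarrow(\dots,c,z,qc',\dots)&&\text{for a surjection }q\colon e\to z.
\end{align*}
So a reduction replaces one of the objects by a subobject or by a quotient. A \emph{reduct} of a string is the result of finitely many reductions.

\begin{defi}[Admissible bimodule]
The bimodule $M$ is \emph{admissible} for $p$ if the following hold for its elements.
\begin{enumerate}[label=(A\arabic*),nosep]
\item If $m_1,m_2$ are injections with the same codomain and $m_1c'=m_2c''$, there are injections $n_1,n_2$ and an element $c$ with $m_1n_1=m_2n_2$, $n_1c=c'$ and $n_2c=c''$.
\item If $q_1,q_2$ are surjections with the same domain and $c'q_1=c''q_2$, there are surjections $t_1,t_2$ and an element $c$ with $t_1q_1=t_2q_2$, $ct_1=c'$ and $ct_2=c''$.
\item If $q$ is a surjection, $m$ is an injection and $c'q=mc''$, there is an element $d$ with $md=c'$ and $dq=c''$.
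\end{enumerate}
\end{defi}

\begin{lem}\label{lem:admissible}
The bimodule $B(-,-)$ is admissible for every Noether functor into $B$. If $B$ is a split base, every coring on $B$ is admissible for the identity functor of $B$.
\end{lem}

\begin{proof}
For $B(-,-)$, the three conditions follow from (N2), (N3) and orthogonality.

Let $C$ be a coring on a split base. In the situation of (A1), applying $\eps$ gives a commutative square in $B$. So $(m_1,m_2)$ has an absolute pullback, and each functor $C(w,-)$ preserves it. This proves (A1), and (A2) is dual. For (A3), choose a section $s$ of $q$ and put $d=c''s$. Then $md=c'qs=c'$. Hence $mdq=mc''$, and a retraction of $m$ gives $dq=c''$.
\end{proof}

In the first case, the equivalence classes of strings are the elements of $C_p$ for $n=1$, and of $C_p\otimes C_p$ for $n=2$. In the second case, they are the elements of $C\otimes C$ and of $C\otimes C\otimes C$.

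\begin{prop}[Confluence]\label{prop:confluence}
If $M$ is admissible, two strings are equivalent if and only if they have a common reduct.
\end{prop}

\begin{proof}
Every reduction is an instance of \eqref{eq:move}. Conversely, if $u=mq$ is a factorization through $z$ as in (N1), then both sides of \eqref{eq:move} reduce in one step to $(\dots,cm,z,qc',\dots)$. So reductions generate the equivalence relation.

We claim that two strings obtained from the same string by one reduction each can be taken to a common string by one further reduction each.

Suppose that the two reductions take place at the same object. If both are along injections, the claim is (A1). If both are along surjections, it is (A2). Otherwise the string is $(\dots,cq,e,mc',\dots)$, and the two results are
\[
(\dots,cqm,z,c',\dots)\qquad\text{and}\qquad(\dots,c,z',qmc',\dots).
\]
These are the two sides of \eqref{eq:move} for $u=qm$, which we have just dealt with.

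Suppose that they take place at $e_i$ and $e_j$ with $i<j$. If $j>i+1$, they involve different entries and commute. If $j=i+1$, they share only the entry $c_i$. The reduction at $e_i$ either multiplies $c_i$ on the right by an injection or removes a surjection from its right. The reduction at $e_{i+1}$ either multiplies $c_i$ on the left by a surjection or removes an injection from its left. If at least one of the two is a multiplication, they commute. In the remaining case, $c_i=c'q=mc''$. By (A3), $c'=md$ and $c''=dq$. We can then remove $m$ from $c'$ and $q$ from $c''$, and both ways lead to the same string, with entry $d$.

This proves the claim. By filling a rectangular grid with such squares, any two reducts of one string have a common reduct. Therefore the relation of having a common reduct is transitive, and so it is the equivalence relation generated by reductions.
\end{proof}

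A string is \emph{irreducible} if all reductions that apply to it are along isomorphisms. The reducts of such a string are irreducible and differ from it only by isomorphisms. This gives a normal form, reminiscent of the Eilenberg--Zilber lemma.

\begin{coro}\label{coro:normal}
Let $M$ be admissible. If $(c_n,e_n,\dots,e_1,c_0)$ and $(c'_n,e'_n,\dots,e'_1,c'_0)$ are irreducible and equivalent, there are isomorphisms $\sigma_i\colon e_i\to e_i'$ such that
\[
c'_0=\sigma_1c_0,\qquad c'_i\sigma_i=\sigma_{i+1}c_i\quad(0<i<n),\qquad c'_n\sigma_n=c_n .
\]
\end{coro}

\section{Main theorems}\label{sec:main}

\subsection{Descent and characterization}

\begin{theo}[Descent Theorem]\label{thm:descent}
Let $B$ be a category with a proper factorization system. Every Noether functor $p\colon E\to B$ is effective faithful.
\end{theo}

\begin{proof}
We use strings with entries in $B(-,-)$. Reductions do not change the composite of the entries. Moreover, \emph{an entry that comes from a morphism of $E$ still does so after any reduction}. This is clear when the entry is multiplied by a morphism of $E$, and it is Lemma \ref{lem:lift} when an injection or a surjection is removed from it.

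The functor $K$ is faithful because $p$ is.

Let $f\colon Ke\to Ke'$ be a morphism, so that $f\otimes_e1=1\otimes_{e'}f$. By Proposition \ref{prop:confluence}, the strings $(f,e,1)$ and $(1,e',f)$ have a common reduct $(b,z,a)$. As it is a reduct of the first, $a=pv$ for some $v\colon e\to z$. As it is a reduct of the second, $b=pw$ for some $w\colon z\to e'$. Hence $f=ba=p(wv)$, and $K$ is full.

Let $(x,g)$ be a descent datum, with $g=b_0\otimes_ea_0$. Then $b_0a_0=1$, and the equation $\Delta g=g\otimes g$ says that the strings
\[
(b_0,e,1,e,a_0)\qquad\text{and}\qquad(b_0,e,a_0b_0,e,a_0)
\]
are equivalent. Let $(b,e_2,c,e_1,a)$ be a common reduct. As it is a reduct of the first string, $c=pu$ for some $u\colon e_1\to e_2$. The element $bc\otimes_{e_1}a$ of $C_p(x,x)$ depends only on the equivalence class of the string, so
\[
g=bc\otimes_{e_1}a,\qquad bca=1 .
\]

We claim that $c=cabc$. This equation holds for the second string, because $b_0a_0=1$, so it suffices to see that reductions preserve it. Suppose that a string $(b,e_2,c,e_1,a)$ satisfies it, and consider a reduction at $e_1$, with new entries $c'$ and $a'$.
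\begin{itemize}[--,nosep]
\item Along an injection $m$, we have $a=ma'$ and $c'=cm$. Then $c'a'bc'=cabcm=c'$.
\item Along a surjection $q$, we have $c=c'q$ and $a'=qa$. Then $c'a'bc'q=cabc=c'q$, and the epimorphism $pq$ cancels.
\end{itemize}
Reductions at $e_2$ are dual. This proves the claim.

Thus $pu=(ca)(bc)$. Since $bca=1$, the morphism $bc$ is a split epimorphism and $ca$ is a split monomorphism, so this is an $(\mathcal E,\mathcal M)$-factorization of $pu$ through $x$. Factor $u=mq$ through an object $z$ by (N1). By uniqueness of factorizations, there is an isomorphism $\varphi\colon pz\to x$ with $\varphi\cdot pq=bc$. Then $pq\cdot a=\varphi^{-1}$, and
\[
g=(\varphi\cdot pq)\otimes_{e_1}a=\varphi\otimes_z\varphi^{-1}.
\]
So $\varphi$ is an isomorphism $Kz\to(x,g)$, and $K$ is essentially surjective.
\end{proof}

\begin{theo}[Characterization Theorem]\label{thm:char}
Let $B$ be a split base and $p\colon E\to B$ any functor. The following statements are equivalent.
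\begin{enumerate}[label=\roman*),nosep]
\item $p$ is effective faithful.
\item $p$ is equivalent over $B$ to the forgetful functor of a lax descent category.
\item $p$ is equational.
\item $p$ is a Noether functor.
\end{enumerate}
\end{theo}

\begin{proof}
Statement i) implies ii) by definition, and we have seen that ii) implies iii). The remaining two implications are Proposition \ref{prop:equational} and Theorem \ref{thm:descent}.
\end{proof}

\subsection{Duality}

In this subsection, $B$ is a split base with the descending chain condition and $C$ is a coring on $B$. A reduction along a non-invertible morphism replaces an object by a proper retract. Hence every string has an irreducible reduct.

We call an element $c$ of $C$ \emph{generating} if $c=mc'$, with $m$ a split monomorphism, forces $m$ to be invertible. Dually, $c$ is \emph{cogenerating} if $c=c'q$, with $q$ a split epimorphism, forces $q$ to be invertible. If $ca$ is generating, so is $c$. If $bc$ is cogenerating, so is $c$. A string with entries in $C$ is irreducible exactly when all entries except the leftmost are generating and all entries except the rightmost are cogenerating.

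We extend $\eps$ to $C\otimes C$ by $\eps(c_1\otimes c_0)=\eps(c_1)\eps(c_0)$.

\begin{lem}[Cancellation]\label{lem:cancel}
Let $c\in C(x,z)$ be generating. Let $t,t'$ be both in $C(z,y)$ or both in $(C\otimes C)(z,y)$, and assume that $\eps(t)$ and $\eps(t')$ are the same monomorphism. If $t\otimes c=t'\otimes c$, then $t=t'$.
\end{lem}

\begin{proof}
In the first case, regard $t$ and $t'$ as single entries. In the second, represent them by irreducible strings. The rightmost entry of $t$ is cogenerating: if it has a split epimorphism $q$ as a right factor, then so does the monomorphism $\eps(t)$, and $q$ is invertible. The same holds for $t'$. Appending $c$ therefore gives two equivalent irreducible strings. By Corollary \ref{coro:normal}, $t=t'\sigma$ for an automorphism $\sigma$ of $z$. Applying $\eps$ gives $\sigma=1$.
\end{proof}

\begin{prop}\label{prop:surjective}
The map $\can\colon C_{U_C}\to C$ is surjective.
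\end{prop}

\begin{proof}
Let $c\in C(x,y)$. Choose irreducible representatives
\[
\Delta c=c_1\otimes c_0,\qquad \Delta c_0=d_1\otimes d_0,\qquad \Delta c_1=d_3\otimes d_2,
\]
with middle objects $z$, $w$ and $w'$ respectively. By coassociativity,
\[
c_1\otimes d_1\otimes d_0=d_3\otimes d_2\otimes c_0 .
\]
The element $d_1$ is generating because $c_0=d_1\eps(d_0)$ is, and $d_2$ is cogenerating because $c_1=\eps(d_3)d_2$ is. So both sides are irreducible strings. Corollary \ref{coro:normal} gives isomorphisms $\sigma\colon w\to z$ and $\tau\colon z\to w'$ with
\[
c_0=\sigma d_0,\qquad d_2\sigma=\tau d_1,\qquad d_3\tau=c_1 .
\]
Put $h=d_1\sigma^{-1}=\tau^{-1}d_2\in C(z,z)$. Then $\Delta c_0=h\otimes c_0$ and $\Delta c_1=c_1\otimes h$.

The endomorphism $f=\eps(h)$ of $z$ satisfies $fc_0=c_0$ and $c_1f=c_1$. Write $f=mq$ as in (S1). As $c_0$ is generating and $c_1$ is cogenerating, both $m$ and $q$ are invertible. Hence we can put $g=f^{-1}h$. We have $\eps(g)=1$ and
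\[
\Delta c_0=\Delta(f^{-1}c_0)=g\otimes c_0 .
\]
By coassociativity, $\Delta g\otimes c_0=g\otimes g\otimes c_0$, and Lemma \ref{lem:cancel} gives $\Delta g=g\otimes g$. So $(z,g)$ is a descent datum. Finally, $c=\eps(c_1)c_0=\eps(c_1)\,g\,\eps(c_0)$.
\end{proof}

\begin{prop}\label{prop:injective}
The map $\can\colon C_{U_C}\to C$ is injective.
\end{prop}

\begin{proof}
The functor $U_C$ is a Noether functor by Theorem \ref{thm:char}. Every element of $C_{U_C}(x,y)$ is represented by an irreducible string $(b,(z,g),a)$. We first show that $ga$ is then generating.

By the descending chain condition, $ga=mc$ for some split monomorphism $m\colon z'\to z$ and some generating element $c$. Let $r$ be a retraction of $m$. We have $\Delta(ga)=g\otimes ga=gm\otimes c$. Since $ga=mr\,ga$, it follows that
\[
gm\otimes c=mrgm\otimes c .
\]
Both $gm$ and $mrgm$ are sent to $m$ by $\eps$. By Lemma \ref{lem:cancel}, $gm=mg'$, where $g'=rgm$. Then $\eps(g')=1$ and
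\[
\Delta g'=rg\otimes gm=rg\otimes mg'=g'\otimes g' .
\]
So $m\colon(z',g')\to(z,g)$ is an injection of descent data, and $a=m\,\eps(c)$. As the string is irreducible, $m$ is invertible. Hence $ga$ is generating. Dually, $bg$ is cogenerating. Therefore the right side of
\[
\Delta(bga)=bg\otimes ga
\]
is an irreducible string.

Now let $(b,(z,g),a)$ and $(b',(z',g'),a')$ be any two irreducible strings with $bga=b'g'a'$. By Corollary \ref{coro:normal}, there is an isomorphism $\sigma\colon z\to z'$ with $g'a'=\sigma ga$ and $b'g'\sigma=bg$. Transporting the second string along $\sigma^{-1}$ does not change its class, so we may assume that $z'=z$ and $\sigma=1$. Applying $\eps$ gives $a'=a$ and $b'=b$. Moreover,
\[
g\otimes ga=\Delta(ga)=\Delta(g'a)=g'\otimes ga ,
\]
and $g=g'$ by Lemma \ref{lem:cancel}.
\end{proof}

\begin{theo}[Duality Theorem]\label{thm:duality}
Let $B$ be a split base with the descending chain condition. For every coring $C$ on $B$, the morphism $\can\colon C_{U_C}\to C$ is an isomorphism. In other words, $\HH_C$ is the two-dimensional cokernel diagram of $U_C$.

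The assignments $C\mapsto U_C$ and $p\mapsto C_p$ are mutually inverse equivalences between the category of corings on $B$ and the category whose objects are the Noether functors into $B$ and whose morphisms are the isomorphism classes of functors over $B$.
\end{theo}

\begin{proof}
The first part follows from Propositions \ref{prop:surjective} and \ref{prop:injective} and Lemma \ref{lem:cokernel}. Together with Lemma \ref{lem:adjunction}, it shows that $C\mapsto U_C$ is fully faithful. By Theorem \ref{thm:char}, each $U_C$ is a Noether functor, and each Noether functor $p$ is equivalent over $B$ to $U_{C_p}$.
\end{proof}

\begin{rem}[The linear case]
Let $B$ be the category of finite-dimensional vector spaces over a field. A coalgebra $A$ gives the coring $C(x,y)=\mathrm{Hom}(x,y\otimes A)$, whose descent data are the finite-dimensional $A$-comodules. In this case, Proposition \ref{prop:surjective} is the fundamental theorem of coalgebras: each element of $A$ is a matrix coefficient of a finite-dimensional comodule. Theorems \ref{thm:duality} and \ref{thm:descent} correspond to the reconstruction and recognition theorems of \cite{Saavedra,JS}.
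\end{rem}

\subsection{Counterexamples over sets}

Over $\Set$, an effective faithful functor need not be a Noether functor. The forgetful functor from compact Hausdorff spaces is monadic, hence effective faithful by \cite{LN}. On the convergent sequence $\NN\cup\{\infty\}$, consider the quotient that identifies each $2n$ with $2n+1$, and the quotient that identifies each $2n+1$ with $2n+2$. Their pushout in $\Set$ has two points, and the map onto this two-point Hausdorff space is not continuous. So (N3) fails.

More seriously, the implication from ii) to i) in Theorem \ref{thm:char} fails as well.

\begin{theo}\label{thm:counter}
There is a functor $p\colon E\to\Set$, with $E$ finite, such that $U\colon\Desc(p)\to\Set$ is not effective faithful.
\end{theo}

\begin{proof}
Put
\[
A=\NN\sqcup\ZZ,\qquad L=\{(n,i)\in\NN^2: i\le n+1\}\sqcup\ZZ .
\]
Throughout, $0$ denotes the zero of the summand $\NN$. We use the following maps:
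\begin{itemize}[--,nosep]
\item $\psi\colon A\to A$ is constant at $0$ on $\NN$, and adds $1$ on $\ZZ$;
\item $\phi\colon L\to L$ sends $(n,i)$ to $(n,\max(i-1,0))$, and is the identity on $\ZZ$;
\item $j\colon A\to L$ sends $n\in\NN$ to $(n,0)$, and is the identity on $\ZZ$;
\item $j'\colon\NN\to L$ sends $n$ to $(n,n+1)$;
\item $\pi\colon L\to A$ sends $(n,i)$ to $n$, and is the identity on $\ZZ$;
\item $r=[1,1]$ and $r'=[1,\psi]$, from $A\sqcup A$ to $A$;
\item $s=[1,1]$ and $s'=[1,\phi]$, from $L\sqcup L$ to $L$.
\end{itemize}
Let $E$ be the free category on the graph with vertices $A\sqcup A$, $A$, $L\sqcup L$, $L$, $\NN$ and edges $r,r',s,s',j,j'$. Let $p$ be the evident functor.

\emph{Step 1: a descent datum on a singleton.} Write $!$ for maps to the singleton $*$, and identify elements with maps from $*$. We have $\pi j=1$ and $\pi s=\pi s'$. The element $(0,1)$ of the second summand of $L\sqcup L$ is sent to $(0,0)$ by $s'$ and to $(0,1)$ by $s$. So, for every map $h\colon A\to A$,
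\[
h\otimes_A0=h\pi\otimes_L(0,0)=h\pi\otimes_L(0,1)=h\pi j'\otimes_\NN0 .
\]
The right side depends only on the restriction of $h$ to $\NN$. Hence $\psi\otimes_A0=\kappa\otimes_A0$, where $\kappa$ is constant at $0$. The second summand of $A\sqcup A$ gives, through $r$ and $r'$, the equation ${!}\otimes_A1={!}\otimes_A\psi$. For $g={!}\otimes_A0$, we get
\[
\Delta g={!}\otimes_A1\otimes_A0={!}\otimes_A\psi\otimes_A0={!}\otimes_A\kappa\otimes_A0=g\otimes g .
\]
So $(*,g)$ is a descent datum for $p$. By Remark \ref{rem:functoriality}, $(*,\,{!}\otimes_{KA}0)$ is a descent datum for $U$. If $U$ were effective faithful, we would have ${!}\otimes_{KA}0=1\otimes_d1$ for some object $d$ of $\Desc(p)$ with $Ud=*$. In particular, $d$ and $KA$ would lie in the same connected component of $\Desc(p)$. We show that this is impossible.

\emph{Step 2: a Noether functor.} Let $S$ be the category of nonempty sets, and equip $S\times S$ with the componentwise surjections and injections. All descent data for $p$ lie over nonempty sets, so we may regard $p$ as a functor into $S$. Let $X^*$ be the ultrapower of $X$ by a fixed nonprincipal ultrafilter on $\NN$, and define $F\colon S\to S\times S$ by $FX=(X,X^*)$. We use the same letters for the maps above and for their images under $F$.

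Let $q\colon FA\to Q$ be the coequalizer of $r,r'$, and let $t\colon FL\to R$ be the coequalizer of $s,s'$. The first component of $Q$ has two elements. The second contains $\ZZ^*/\ZZ$, so it is infinite. Since $\pi$ factors through $t$, the maps $tj$ and $tj'$ are injective. Let $k\colon P\to FA$ and $k'\colon P\to F\NN$ form their pullback. In either component, $t$ identifies $(n,0)$ with $(n,n+1)$ exactly when $n$ is finite. Hence $P\cong(\NN,\NN)$. The map $qk$ therefore factors as
\[
P\xrightarrow{\ v\ }T\xrightarrow{\ w\ }Q,\qquad T=(*,*).
\]

Let $N$ be the category whose objects are the five objects of $E$ together with $Q,R,P,T$, and whose morphisms are the composites in $S\times S$ of $r,r',s,s',j,j',q,t,k,k',v,w$. Its non-identity morphisms are:
\begin{itemize}[--,nosep]
\item the surjections $r,\ r',\ q,\ qr,\ s,\ s',\ t,\ ts,\ v$;
\item the injections $j,\ j',\ tj,\ tj',\ k,\ k',\ jk,\ j'k',\ tjk,\ w$;
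\item the composites $jr,\ jr',\ (tj)r,\ (tj)r',\ wv$.
\end{itemize}
None of them is invertible in $S\times S$; for $tj$ and $k'$, this is seen in the second component. So the evident functor $\nu\colon N\to S\times S$ satisfies (N0) and (N1).

Conditions (N2) and (N3) are trivial for a pair in which one morphism factors through the other in $N$. The remaining pairs of surjections are $(r,r')$ and $(s,s')$. Each has a common section in $S\times S$, so its pushout is its coequalizer, $Q$ or $R$. The remaining pairs of injections are $(tj,tj')$, whose pullback is $P$, and the pairs formed by one of $j,jk$ and one of $j',j'k'$. These last have disjoint images and cannot be completed to commutative squares. Thus $\nu$ is a Noether functor.

\emph{Step 3: conclusion.} By Theorem \ref{thm:descent} and Remark \ref{rem:functoriality}, there is a functor $\Phi\colon\Desc(p)\to N$ with $\nu\Phi\cong FU$ and $\Phi KA=A$. Neither $P$ nor $Q$ is isomorphic to a pair $(X,X^*)$, because $\NN^*$ is uncountable and a two-element set is isomorphic to its ultrapower. So $\Phi$ does not take the values $P$ and $Q$. These are the only other objects of $N$ joined to $T$ by a morphism. Hence $\Phi$ does not take the value $T$ on the connected component of $KA$. On the other hand, $\Phi d=T$ whenever $Ud$ is a singleton. This is the required contradiction.
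\end{proof}

\section{Monadicity and effective faithful functors}

\subsection{Functors into split bases}

By \cite[Section~5]{LN}, a functor is monadic if and only if it is effective faithful and has a left adjoint, and it is comonadic if and only if it is effective faithful and has a right adjoint. Theorem \ref{thm:char} thus gives one test for both properties.

\begin{coro}[Monadicity theorem]
A functor into a split base is monadic if and only if it is a Noether functor with a left adjoint. It is comonadic if and only if it is a Noether functor with a right adjoint.
\end{coro}

The next consequence is a non-linear form of the universal property of Nori's diagram category \cite{HM}. By Theorem \ref{thm:counter}, its first assertion fails over $\Set$.

\begin{coro}[Universal property]
Let $p\colon E\to B$ be any functor into a split base. Then $U\colon\Desc(p)\to B$ is effective faithful. For every Noether functor $N\to B$, each functor $E\to N$ over $B$ extends along $K$ to a functor $\Desc(p)\to N$ over $B$, uniquely up to isomorphism.
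\end{coro}

\begin{proof}
The first assertion follows from Theorem \ref{thm:char}. The morphism of corings $i\colon C_p\to C_U$, $b\otimes_ea\mapsto b\otimes_{Ke}a$, satisfies $\can\cdot i=1$. Let $d=(x,g)$ be an object of $\Desc(p)$. As $U$ is effective faithful, $i(g)=1\otimes_{d'}1$ for some $d'$ over $x$, and applying $\can$ gives $d'=d$. So $b\otimes_da=i(bga)$, and $i$ is an isomorphism. The result now follows from Lemma \ref{lem:adjunction}, since $N$ is equivalent over $B$ to the category of descent data of a coring.
\end{proof}

\subsection{Functors with arbitrary codomain}

Let $p\colon E\to B$ be any functor between small categories. Put $\PP=[B,\Set]$. Let $\PP_p$ be the category with the same objects as $\PP$, in which a morphism $F\to G$ is a natural transformation $Fp\Rightarrow Gp$. There is an evident identity-on-objects functor $\PP\to\PP_p$, and \emph{restriction} will mean composition with it. An object $x$ of $B$ gives the evaluation functor $\ev_x\colon\PP\to\Set$. By the Yoneda lemma, $\ev\colon B\to[\PP,\Set]$ is fully faithful.

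For $\theta\colon Fp\Rightarrow Gp$ and $c=b\otimes_ea\in C_p(x,y)$, put $\theta_c=Gb\cdot\theta_e\cdot Fa\colon Fx\to Gy$. The next lemma describes descent data in the manner of Linton's functorial semantics \cite{Linton}.

\begin{lem}\label{lem:linton}
There is a fully faithful functor $\Lambda\colon\Desc(p)\to[\PP_p,\Set]$ such that $\Lambda(x,g)$ sends $F$ to $Fx$ and $\theta$ to $\theta_g$. Its essential image consists of the functors whose restriction is isomorphic to an evaluation functor.
\end{lem}

\begin{proof}
Let $\omega\colon B(x,p-)\Rightarrow C_p(x,p-)$ be given by $\omega_e(a)=1\otimes_ea$. Then $\omega_c(1_x)=c$, so $c$ is determined by the maps $\theta_c$.

Conversely, let $\tau(\theta)\colon Fx\to Gy$ be a family of maps that is natural with respect to the morphisms of $\PP$ on both sides. Put $c=\tau(\omega)(1_x)$. Given $\theta$ and $\xi\in Fx$, define $\alpha\colon B(x,-)\Rightarrow F$ by $\alpha(a)=Fa(\xi)$, and $\beta\colon C_p(x,-)\Rightarrow G$ by $\beta(c')=\theta_{c'}(\xi)$. Then $\theta\cdot\alpha p=\beta p\cdot\omega$, and naturality gives $\tau(\theta)(\xi)=\beta(c)=\theta_c(\xi)$.

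Hence the functors on $\PP_p$ with restriction $\ev_x$ correspond to the elements $g\in C_p(x,x)$ for which $\theta\mapsto\theta_g$ preserves identities and composition. It preserves identities exactly when $\eps(g)=1$. For composition, take $\theta'\colon Gp\Rightarrow Hp$, and associate to each element $b\otimes_{e'}c\otimes_ea$ of $(C_p\otimes C_p)(x,x)$ the map
\[
Hb\cdot\theta'_{e'}\cdot Gc\cdot\theta_e\cdot Fa .
\]
For $\Delta g$ this map is $(\theta'\theta)_g$, and for $g\otimes g$ it is $\theta'_g\theta_g$. These maps determine the element: take $\theta=\omega$, $H=(C_p\otimes C_p)(x,-)$ and $\theta'_e(c')=(1\otimes_e1)\otimes c'$, and evaluate at $1_x$. So composition is preserved exactly when $\Delta g=g\otimes g$. As $\PP\to\PP_p$ is the identity on objects, isomorphisms lift along restriction, and we obtain the stated essential image.

Finally, a transformation $\Lambda(x,g)\Rightarrow\Lambda(x',g')$ has components $Ff$ for a unique $f\colon x\to x'$. Such components are natural on $\PP_p$ exactly when $\theta_{fg}=\theta_{g'f}$ for all $\theta$, that is, when $fg=g'f$.
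\end{proof}

We write $\hat e=\Lambda Ke$. This functor sends $F$ to $Fpe$ and $\theta$ to $\theta_e$.

\begin{defi}[Constructible functors and transformations]
Let $\Con(p)$ be the smallest subcategory of $[\PP_p,\Set]$ that contains the image of $\Lambda K$ and is closed under the following pointwise constructions:
\begin{itemize}[--,nosep]
\item the inverse of an invertible transformation;
\item the image factorization of a transformation;
\item the pullback square of two injective transformations;
\item the pushout square of two surjective transformations.
\end{itemize}
Its objects and morphisms are called \emph{constructible}.
\end{defi}

Each constructible functor or transformation is given by a finite expression in the morphisms of $E$.

\begin{theo}[Arbitrary codomain]\label{thm:general}
For every descent datum $d$ of $p$, the functor $\Lambda d$ is isomorphic to a constructible functor. Every natural transformation $\hat e\Rightarrow\hat e'$ is constructible. Consequently, $p$ is effective faithful if and only if the following conditions hold:
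\begin{enumerate}[label=\roman*),nosep]
\item $p$ is faithful;
\item every constructible transformation $\hat e\Rightarrow\hat e'$ is induced by a morphism $e\to e'$;
\item every constructible functor whose restriction is isomorphic to an evaluation functor is isomorphic to some $\hat e$.
\end{enumerate}
\end{theo}

\begin{proof}
Equip $[\PP,\Set]$ with the pointwise surjections and injections. Restriction gives a faithful functor $\nu\colon\Con(p)\to[\PP,\Set]$, and the four closure conditions make it a Noether functor. By Theorem \ref{thm:descent}, applied in a larger universe, $\nu$ is effective faithful. Since $\nu\Lambda K=\ev\cdot p$, Remark \ref{rem:functoriality} gives a functor $\Desc(p)\to\Desc(\nu)$.

Let $d=(x,g)$, with $g=b\otimes_ea$. Its image in $\Desc(\nu)$ is isomorphic to $Kh$ for some constructible $h$. So there is an isomorphism $\varphi\colon\nu h\to\ev_x$ with
\[
\ev_b\otimes_{\hat e}\ev_a=\varphi\otimes_h\varphi^{-1}\qquad\text{in }C_\nu(\ev_x,\ev_x).
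\]
For a morphism $\theta\colon F\to G$ of $\PP_p$, the rule $\beta\otimes_{h'}\alpha\mapsto\beta_G\cdot h'(\theta)\cdot\alpha_F$ is well defined, because constructible transformations are natural on $\PP_p$. Applying it to the equation above gives $\theta_g=\varphi_G\cdot h(\theta)\cdot\varphi_F^{-1}$. Thus $\Lambda d\cong h$.

By Lemma \ref{lem:linton}, a transformation $\hat e\Rightarrow\hat e'$ is $\Lambda f$ for some $f\colon Ke\to Ke'$. Then $\ev_f$ is a morphism $K\hat e\to K\hat e'$ of $\Desc(\nu)$. So $\ev_f=\nu(v)$ for a constructible transformation $v\colon\hat e\Rightarrow\hat e'$. As restriction is faithful, $\Lambda f=v$.

By these two facts and Lemma \ref{lem:linton}, conditions i), ii) and iii) say respectively that $K\colon E\to\Desc(p)$ is faithful, full and essentially surjective.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Beck} J.~M. Beck, \emph{Triples, algebras and cohomology}, PhD thesis, Columbia University, 1967. Repr. Theory Appl. Categ. 2 (2003).

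\bibitem{Forsman} D.~Forsman, A syntactic approach to Ulmer's bialgebras, arXiv:2607.19587, 2026.

\bibitem{GJ} A.~Goswami and Z.~Janelidze, Duality in non-abelian algebra IV. Duality for groups and a universal isomorphism theorem, \emph{Adv. Math.} 349 (2019), 781--812.

\bibitem{HM} A.~Huber and S.~M\"uller-Stach, \emph{Periods and Nori motives}, Springer, 2017.

\bibitem{Isbell} J.~R. Isbell, Epimorphisms and dominions, in \emph{Proceedings of the Conference on Categorical Algebra (La Jolla, 1965)}, Springer, 1966, 232--246.

\bibitem{Jay} C.~B. Jay, \emph{Generalising the structure-semantics adjunction: operational categories}, PhD thesis, McGill University, 1984.

\bibitem{JS} A.~Joyal and R.~Street, An introduction to Tannaka duality and quantum groups, in \emph{Category Theory (Como, 1990)}, Lecture Notes in Math. 1488, Springer, 1991, 413--492.

\bibitem{Linton} F.~E.~J. Linton, An outline of functorial semantics, in \emph{Seminar on Triples and Categorical Homology Theory}, Lecture Notes in Math. 80, Springer, 1969, 7--52.

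\bibitem{LN2} F.~Lucatelli Nunes, Descent data and absolute Kan extensions, \emph{Theory Appl. Categ.} 37 (2021), 530--561.

\bibitem{LN} F.~Lucatelli Nunes, Semantic factorization and descent, \emph{Appl. Categ. Structures} 30 (2022), 1393--1433.

\bibitem{LN3} F.~Lucatelli Nunes, Absolute descent and the B\'enabou--Roubaud theorem, arXiv:2611.01654, 2026.

\bibitem{Newman} M.~H.~A. Newman, On theories with a combinatorial definition of ``equivalence'', \emph{Ann. of Math.} 43 (1942), 223--243.

\bibitem{Pare} R.~Par\'e, On absolute colimits, \emph{J. Algebra} 19 (1971), 80--95.

\bibitem{Saavedra} N.~Saavedra Rivano, \emph{Cat\'egories tannakiennes}, Lecture Notes in Math. 265, Springer, 1972.

\bibitem{Schaeppi} D.~Sch\"appi, \emph{The formal theory of Tannaka duality}, Ast\'erisque 357, 2013. arXiv:1112.5213.

\bibitem{Sweedler} M.~Sweedler, The predual theorem to the Jacobson--Bourbaki theorem, \emph{Trans. Amer. Math. Soc.} 213 (1975), 391--406.

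\bibitem{Thiebaud} M.~Thi\'ebaud, \emph{Self-dual structure-semantics and algebraic categories}, PhD thesis, Dalhousie University, 1971.

\bibitem{Trnkova} V.~Trnkov\'a, Some properties of set functors, \emph{Comment. Math. Univ. Carolinae} 10 (1969), 323--352.

\bibitem{Ulmer} F.~Ulmer, \emph{Bialgebras in locally presentable categories}, preprint, 1977.

\bibitem{Zaw} M.~W. Zawadowski, Descent and duality, \emph{Ann. Pure Appl. Logic} 71 (1995), 131--188.

\end{thebibliography}

\end{document}
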